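\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Parity constructions of VC-saturated set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Frankl, Kiselev, Kupavskii and Patk\'os proved that for $d\ge 3$ and $n\ge 2d$ some maximal family $\ff\subseteq 2^{[n]}$ of VC-dimension $d-1$ has at most $4^d$ members, and that $\frac12\binom{2d}{d}$ members suffice if $d$ is odd or $d\ge 14$. We give a short, self-contained proof based on two explicit parity rules. It yields the second bound for every $d\ge3$ other than $4$.
\end{abstract}

\section{Introduction}

This note is about small set families that cannot be enlarged without raising their Vapnik--Chervonenkis dimension.

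The \emph{traces} of a family $\ff$ on a set $S$ are the sets $F\cap S$ with $F\in\ff$. If every subset of $S$ is a trace, then $S$ is \emph{shattered}, and the \emph{VC-dimension} of $\ff$ is the maximum size of a shattered set. By the theorem of Sauer \cite{Sau}, Shelah \cite{She}, and Vapnik and Chervonenkis \cite{VC}, the largest families in $2^{[n]}$ of VC-dimension $d$ have $\sum_{i=0}^d\binom ni$ members.

A family $\ff\subseteq 2^{[n]}$ of VC-dimension $d$ is \emph{$d$-saturated} if adding any new subset of $[n]$ raises its VC-dimension. The least size of such a family is denoted by $sat_{VC}(n,d)$. The equality $sat_{VC}(n,1)=n+1$ is due to Dudley \cite{Dud}. Working in the language of matrices, Dudek, Pikhurko and Thomason \cite{DPT} found that $sat_{VC}(n,2)=10$ for $n\ge4$, and asked in which higher dimensions the saturation number is bounded. It is bounded in all of them.

\begin{thm}[Frankl, Kiselev, Kupavskii, Patk\'os \cite{FKKP}]\label{old}
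Let $d\ge3$ and $n\ge 2d$. Then $sat_{VC}(n,d-1)\le 4^d$. If $d$ is odd or $d\ge14$, then $sat_{VC}(n,d-1)\le\frac12\binom{2d}{d}$.
\end{thm}

The only earlier proof that we know is the one in \cite{FKKP}. It uses the Lov\'asz Local Lemma for $d\ge14$. For odd $d\ge7$ and even $d\ge6$ it uses two constructions modulo $2d$, both relying on a theorem of Girard, Griffiths and Hamidoune \cite{GGH} on restricted sumsets. The case $d=3$ is checked separately, and the cases $d=4,5$ are settled by computer. We prove the following slightly stronger statement by elementary parity arguments, with no outside results and no computation.

\begin{thm}\label{main}
Let $d\ge3$ and $n\ge 2d$. Then $sat_{VC}(n,d-1)\le 2^{2d-1}$. If $d\ne4$, then $sat_{VC}(n,d-1)\le\frac12\binom{2d}{d}$.
\end{thm}

The overall plan comes from \cite{FKKP}: pick one set from each complementary pair of $d$-subsets of a $2d$-set, show that $d$-sets miss just one trace, and then duplicate a point. Our contribution is the choice of the sets, for which the required traces can be found by exchanging one or two elements.

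\section{Preparing for the upper bound constructions}

Fix $d\ge3$ and a set $V$ of size $2d$, and write $\bar A=V\setminus A$. Call a family \emph{admissible} if it shatters no $d$-set. A maximal admissible family on at least $d$ points is $(d-1)$-saturated. Indeed, adding a missing set shatters some $d$-set $S$, so the family lacks only one trace on $S$ and shatters all $(d-1)$-subsets of $S$.

We first reprove the duplication principle of \cite[Section 2]{DPT} and \cite[Proposition 4]{FKKP}.

\begin{prop}\label{dup}
Let $\cG\subseteq 2^V$ be a maximal admissible family and let $z\in V$. If no two members of $\cG$ differ only in $z$, then $sat_{VC}(n,d-1)\le|\cG|$ for all $n\ge 2d$.
\end{prop}

\begin{proof}
Replace $z$ by $n-2d+1$ copies, in $V$ and in every member of $\cG$ that contains it. The resulting family $\cG'$ is admissible, as a shattered set contains at most one copy. Suppose that $\cG'\cup\{B\}$ is admissible. Keep any one copy of $z$ and delete the others. Then $\cG'$ turns into $\cG$, so by maximality $B$ turns into a member of $\cG$. If $B$ contained some copies but not all, we would obtain in this way two members of $\cG$ that differ only in $z$. Hence $B$ contains all copies or none, and so $B\in\cG'$. Thus $\cG'$ is maximal.
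\end{proof}

Our families are given by colourings $c\colon\binom Vd\to\mathbb Z_2$. Call $c$ \emph{antipodal} if $c(\bar A)\ne c(A)$ for all $A$. The \emph{slices} of a $d$-set $T$ are the families
\[
\cS(T,X)=\Big\{A\in\binom Vd: A\cap \bar T=X\Big\},\qquad \emptyset\ne X\subsetneq\bar T .
\]
Thus a slice is obtained by adding to $X$, in all possible ways, $d-|X|$ elements of $T$, where $0<d-|X|<d$. We say that $T$ is \emph{good} if each of its slices contains both colours. A $(d-1)$-set is \emph{covered} if it lies in a good set of each colour. For every $z\in V$,
\begin{equation}\label{cover}
\begin{gathered}
\text{if all $d$-sets avoiding $z$ are good,}\\
\text{then all $(d-1)$-sets $X$ avoiding $z$ are covered,}
\end{gathered}
\end{equation}
because the slice $\cS(\bar X\setminus\{z\},X)$ then has both colours and consists of good sets.

The next proposition adapts the arguments of \cite[Propositions 5 and 19]{FKKP}.

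\begin{prop}\label{crit}
Let $c$ be an antipodal colouring and let $n\ge 2d$.

(i) If every complementary pair of $d$-sets includes a good set, and every $(d-1)$-set is covered, then $sat_{VC}(n,d-1)\le\frac12\binom{2d}d$.

(ii) If, for some $z\in V$, all $d$-sets avoiding $z$ are good, then $sat_{VC}(n,d-1)\le 2^{2d-1}$.
\end{prop}

\begin{proof}
Let $\ff$ consist of the $\frac12\binom{2d}d$ sets of colour $1$. For a $d$-set $T$, the empty trace on $\bar T$ can come only from $T$, and the full trace only from $\bar T$. Exactly one of these two sets is in $\ff$, so $\ff$ is admissible.

Call $B$ \emph{forbidden} if $\ff\cup\{B\}$ is not admissible. If $T$ is good, then $\ff$ misses only one trace on $\bar T$: the empty one if $c(T)=0$, and the full one if $c(T)=1$. Therefore, for every subset $B$ of a good set $T$,
\begin{equation}\label{forb}
B\text{ is forbidden if }c(T)=0,\qquad \bar B\text{ is forbidden if }c(T)=1.
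\end{equation}
In particular, all subsets of covered sets are forbidden, and so are their complements.

(i) By the last remark, every set of size other than $d$ is forbidden. A $d$-set $A$ of colour $0$ is forbidden as well: apply \eqref{forb} with $B=T$ equal to whichever of $A,\bar A$ is good. So $\ff$ is maximal admissible. Its members have equal size, so Proposition~\ref{dup} applies with any $z$.

(ii) Extend $\ff$ to a maximal admissible family $\cG\subseteq 2^V$, and let $B\subseteq V\setminus\{z\}$. The sets $B$ and $\overline{B\cup\{z\}}$ partition $V\setminus\{z\}$, so one of them has at most $d-1$ elements. By \eqref{cover} it lies in a covered set. Hence $B$ or $B\cup\{z\}$ is forbidden, and $\cG$ contains at most one of the two. It follows that $|\cG|\le2^{2d-1}$ and that Proposition~\ref{dup} applies.
\end{proof}

\section{Explicit constructions}

The colouring in Subsection~\ref{odd} settles all odd $d$, and the one in Subsection~\ref{even} all even $d\ge6$. In Subsection~\ref{four} a small change to the first colouring gives the bound $2^{2d-1}$ for every even $d$. A reader interested only in a bound independent of $n$ can therefore skip Subsection~\ref{even}.

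\subsection{Odd $d$}\label{odd}

Split $V$ into two \emph{sides} $P=\{p_1,\dots,p_d\}$ and $Q=\{q_1,\dots,q_d\}$. A \emph{transversal} is a set with exactly one element from each pair $\{p_i,q_i\}$. Define, modulo $2$,
\begin{equation}\label{rule}
c(A)=\begin{cases}
|A\cap P|+1&\text{if $A$ is a transversal other than $P$ and $Q$,}\\
|A\cap P|&\text{otherwise.}
\end{cases}
\end{equation}
The sets $A$ and $\bar A$ fall under the same case, so $c(\bar A)=c(A)+d$.

\begin{lemma}\label{allgood}
For every $d\ge3$, odd or even, all $d$-sets are good for the colouring \eqref{rule}.
\end{lemma}

\begin{proof}
Let $\cS=\cS(T,X)$ be a slice. We find two members of different colours.

\textbf{Case 1:} $\cS$ contains $P$ or $Q$. Then $T$ meets both sides. As $|T|\ge3$, there are $p_i,q_j\in T$ with $i\ne j$. Exchanging these two elements turns $P$ (or $Q$) into a member of $\cS$ that is not a transversal and has the other colour.

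\textbf{Case 2:} $P,Q\notin\cS$, and $T$ contains a pair $\{p_i,q_i\}$. Take $A\in\cS$ with $p_i\in A$ and $q_i\notin A$, and replace $p_i$ by $q_i$. This changes $|A\cap P|$ by one and does not affect being a transversal, so it changes the colour.

\textbf{Case 3:} $P,Q\notin\cS$, and $T$ is a transversal. Then $\cS$ contains exactly one transversal $A$, which consists of $T\cap A$ and the partners of the elements of $T\setminus A$. The sets $T\cap A$ and $T\setminus A$ are non-empty. If one lay in $P$ and the other in $Q$, then $A$ would be $P$ or $Q$. So some $u\in T\cap A$ and $v\in T\setminus A$ are on the same side. Replacing $u$ by $v$ preserves $|A\cap P|$ and turns $A$ into a non-transversal, so it changes the colour.
\end{proof}

For odd $d$ the colouring \eqref{rule} is antipodal. By Lemma~\ref{allgood} and \eqref{cover}, all $d$-sets are good and all $(d-1)$-sets are covered. Proposition~\ref{crit}(i) now proves Theorem~\ref{main} for odd $d$.

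\subsection{Even $d\ge6$}\label{even}

Let $V=\mathbb Z_{2d-1}\cup\{\infty\}$. Let $G$ be the graph formed by the cycle with edges $\{i,i+1\}$ and the isolated vertex $\infty$. Write $e(A)$ for the number of edges of the induced subgraph $G[A]$, and put
\[
c(A)=e(A)\pmod 2 .
\]
On triples, this rule is the classical way of obtaining a two-graph from a graph; see Seidel \cite{Sei}. The cycle has an odd number of edges, and an even number of them join $A$ to $\bar A$, so $c$ is antipodal. A $(d+1)$-set contains more than half of the cycle but not all of it. Hence
\begin{equation}\label{ends}
\text{if $|Y|=d+1$, then $G[Y]$ has at least two vertices of degree $1$.}
\end{equation}

\begin{lemma}\label{bad}
Suppose that the $d$-set $T$ is not good. Then $\infty\notin T$ and all degrees in $G[T]$ are at most $1$. Moreover, $G[T]$ has either no isolated vertices or exactly two, which are at distance $2$ on the cycle.
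\end{lemma}

\begin{proof}
Let $\cS(T,X)$ be monochromatic. The complements of its members form $\cS(T,\bar T\setminus X)$, which is monochromatic too, so we may assume that $|X|\le d-2$.

\textbf{Case 1:} $X=\{s\}$. Put $Y=T\cup\{s\}$. The slice consists of the sets $Y\setminus\{t\}$ with $t\in T$, so the degrees in $G[Y]$ of the vertices of $T$ all have the same parity. By \eqref{ends} they all equal $1$. Thus $\infty\notin T$, and $G[T]$ consists of a matching and some isolated vertices, each adjacent to $s$ in $G$. Since $d$ is even, the number of these is $0$ or $2$, as required.

We show that the other two cases cannot occur.

\textbf{Case 2:} $|X|\ge2$ and $T$ spans an edge. As $G[T]$ is a disjoint union of paths, it has a vertex $a$ with exactly one neighbour $b$. Choose $a'\in T\setminus\{a,b\}$ not adjacent to $b$, and then $b'\in T\setminus\{a,b,a'\}$ not adjacent to $a'$; this is possible because $d\ge6$. Now $ab$ is the only edge between $\{a,a'\}$ and $\{b,b'\}$. Form $W$ by adding to $X$ any $d-2-|X|$ of the other $d-4$ elements of $T$. The four sets $W\cup\{x,y\}$ with $x\in\{a,a'\}$ and $y\in\{b,b'\}$ belong to the slice. The edge $ab$ lies in exactly one of them, and every other edge in an even number of them. So their colours have odd sum and are not all equal.

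\textbf{Case 3:} $T$ spans no edge. After a rotation, $T=\{2,4,\dots,2d-2,\infty\}$ and $\bar T=\{1,3,\dots,2d-1\}$. Since $\emptyset\ne X\subsetneq\bar T$, some $t\in T$ has exactly one neighbour in $X$. Take a member of the slice that contains $t$ but not $\infty$. Replacing $t$ by $\infty$ removes exactly one edge, and so changes the colour.
\end{proof}

In particular, every $d$-set containing $\infty$ is good, so every complementary pair includes a good set.

\begin{lemma}\label{allcovered}
Every $(d-1)$-set $X$ is covered.
\end{lemma}

\begin{proof}
Suppose first that $\infty\in X$, so that all $d$-sets containing $X$ are good. All degrees in $G$ are even, so for $v\in\bar X$ the colour of $X\cup\{v\}$ is $e(X)$ plus the degree of $v$ in $G[\bar X]$. This graph has a vertex of odd degree by \eqref{ends}, and a vertex of even degree because its order $d+1$ is odd. Thus both colours occur.

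Now let $\infty\notin X$. Then $X\cup\{\infty\}$ is good and spans $e(X)$ edges. By \eqref{ends}, $X$ misses two consecutive vertices of the cycle, so after a rotation $\{1,\ell\}\subseteq X\subseteq\{1,\dots,\ell\}$ with $\ell\le 2d-3$. Each of $X\cup\{0\}$ and $X\cup\{\ell+1\}$ spans $e(X)+1$ edges, so it suffices to show that one of them is good.

Assume that neither is. By the degree bound in Lemma~\ref{bad}, both $1$ and $\ell$ are isolated in $G[X]$. The isolated vertices of $G[X\cup\{0\}]$ are those of $G[X]$ other than $1$. They include $\ell$, and $\ell+2\notin X$, so by Lemma~\ref{bad} they are $\ell$ and $\ell-2$. Thus $G[X]$ has exactly three isolated vertices, namely $1,\ell-2,\ell$. The same argument for $X\cup\{\ell+1\}$ shows that they are $1,3,\ell$. Hence $\ell=5$ and $X=\{1,3,5\}$, contradicting $|X|\ge5$.
\end{proof}

Proposition~\ref{crit}(i) now proves Theorem~\ref{main} for even $d\ge6$.

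\subsection{$d=4$}\label{four}

The following argument works for every even $d\ge4$. Let $c$ be the colouring \eqref{rule}, which now satisfies $c(\bar A)=c(A)$. Fix $z\in V$ and reverse the colour of every set containing $z$. The new colouring is antipodal. If $z\notin T$, then all members of a slice of $T$ agree on $z$, so by Lemma~\ref{allgood} the slice still has both colours. Thus all $d$-sets avoiding $z$ are good, and Proposition~\ref{crit}(ii) gives $sat_{VC}(n,d-1)\le 2^{2d-1}$. This completes the proof of Theorem~\ref{main}, and hence of Theorem~\ref{old}.

\end{document}
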